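\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage[width=13cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}

\title{Derivatives of isotropic positive definite functions on spheres via a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Tr\"ubner and Ziegel that $2k$ derivatives at zero force an isotropic positive definite function on the $d$-sphere to be of class $C^{2k+[(d-1)/2]}$ on $(0,\pi)$. By Laplace's integral, such a function is the characteristic function of a randomly stopped simple random walk with random drift. Jensen's inequality and the product rule then show that its Schoenberg series can be differentiated term by term. The same representation shows that the order is optimal in every dimension.
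\end{abstract}

\section{Introduction}

Correlation models for random fields on a sphere, and kernels for interpolating spherical data, are commonly positive definite functions of the geodesic distance; see the survey by \citet{Gneiting2013}. Positive definiteness restricts how rough such a function can be away from the origin, and the restriction grows with the dimension.

Fix $d\ge1$ and write $\Ss^d$ for the unit sphere in $\R^{d+1}$. The class $\Psi_d$ consists of all continuous $\psi:[0,\pi]\to\R$ with $\psi(0)=1$ for which the matrix
\[
\big(\psi(\arccos\langle x_l,x_m\rangle)\big)_{l,m=1}^n
\]
is positive semidefinite whenever $n\ge1$ and $x_1,\dots,x_n\in\Ss^d$. Derivatives at zero always refer to the even function $\psi(|\theta|)$, and $[x]$ is the integer part of $x$.

\citet{Ziegel2014} proved that $\Psi_d\subseteq C^{[(d-1)/2]}(0,\pi)$. By \citet{GaspariCohn1999}, a member of $\Psi_d$ with $2k$ derivatives at zero lies in $C^{2k}(0,\pi)$. \citet[Theorem 1.1]{TZ2017} showed that the two gains add up, as they do in Euclidean space \citep{Gneiting1999}.

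\begin{thm}[Tr\"ubner and Ziegel]\label{thm:main}
For all integers $d\ge1$ and $k\ge0$, every $\psi\in\Psi_d$ that is $2k$ times differentiable at zero belongs to $C^{2k+[(d-1)/2]}(0,\pi)$.
\end{thm}

The order cannot be raised. This is due to \citet{TZ2017} for odd $d$ and to \citet{Ge2026} for even $d$. Both transport a low-dimensional example by turning bands and mont\'ee operators.

The original proof of Theorem \ref{thm:main}, which is the only one for general $k$ that we know of, has two parts. The first converts differentiability at zero into a moment condition on the Schoenberg sequence, a criterion that also appears in \citet{GuinnessFuentes2016}. Tr\"ubner and Ziegel obtain it from explicit connection coefficients, whose moments they evaluate asymptotically by induction on $d$, using Gautschi's inequality and the Euler--Maclaurin formula for $d=2$. The second part descends to dimension one or two with the turning bands identity of \citet{Ziegel2014} and applies the theorem of Gaspari and Cohn.

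In the proof below, one application of Jensen's inequality replaces the connection coefficients and their asymptotics, and the product rule together with a gamma integral replaces the descent. The dimension stays fixed and its parity plays no role. Schoenberg's expansion is the only result on positive definite functions that we use, so the theorems of Ziegel and of Gaspari and Cohn are reproved along the way.

The tools are classical. The Fatou argument in Lemma \ref{lem:moment} is the standard one for characteristic functions \citep[Section 2.3]{Lukacs1970}. The bound in Lemma \ref{lem:decay} also follows from known estimates for Jacobi polynomials \citep[Chapter VII]{Szego1975}. Taking absolute values in Laplace's integral is a familiar way to bound Legendre polynomials, and \citet{Lafforgue2008} used it to obtain H\"older estimates on $\Ss^2$. Closest to our termwise differentiation is the work of \citet{Dumas2024}. He derives the optimal interior regularity of matrix coefficients on compact symmetric spaces of rank one from uniform bounds for spherical functions, which corresponds to the case $k=0$. The contribution of this note is to read Laplace's integral as a random walk, so that one formula yields the moment condition, the interior bound and optimality.

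Section \ref{sec:prelim} sets up the random walk and derives the moment condition, and Section \ref{sec:decay} bounds the derivatives of the Gegenbauer polynomials. Theorem \ref{thm:main} and its optimality follow in Section \ref{sec:proof}. Section \ref{sec:tech} contains a verification of Laplace's integral and a lower bound that is needed only for optimality.

\section{Preliminaries}\label{sec:prelim}

Put $\lambda=(d-1)/2$. For $d\ge2$, let $R_n(\theta)=C_n^\lambda(\cos\theta)/C_n^\lambda(1)$, where the Gegenbauer polynomials $C_n^\lambda$ are given by
\begin{equation}\label{eq:gen}
\sum_{n=0}^\infty C_n^\lambda(\cos\theta)\,r^n=(1-2r\cos\theta+r^2)^{-\lambda},\qquad |r|<1.
\end{equation}
For $d=1$, let $R_n(\theta)=\cos(n\theta)$. By the theorem of \citet{Schoenberg1942}, $\Psi_d$ is exactly the set of functions
\begin{equation}\label{eq:schoenberg}
\psi(\theta)=\sum_{n=0}^\infty b_nR_n(\theta)\qquad\text{with } b_n\ge0,\quad\sum_{n=0}^\infty b_n=1.
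\end{equation}
One calls $(b_n)$ the \emph{Schoenberg sequence} of $\psi$. We use \eqref{eq:schoenberg} to extend $\psi$ to an even function on $\R$.

For $d\ge2$, let $B$ be a random variable with the beta density
\[
c_\lambda\,p^{\lambda-1}(1-p)^{\lambda-1},\qquad 0<p<1,\qquad c_\lambda=\Gamma(2\lambda)/\Gamma(\lambda)^2.
\]
For $d=1$, let $B$ equal $0$ or $1$ with probability $1/2$ each. Laplace's integral \citep[18.10.4]{DLMF} can be written as
\begin{equation}\label{eq:laplace}
R_n(\theta)=\E\,z(\theta)^n,\qquad z(\theta)=Be^{i\theta}+(1-B)e^{-i\theta};
\end{equation}
see Section \ref{sec:tech} for a short proof.

Given $B$, let $(S_n)_{n\ge0}$ be the random walk that starts at $0$ and takes independent steps $+1$ and $-1$ with probabilities $B$ and $1-B$. Its drift is $U=2B-1$, and $z$ is the conditional characteristic function of one step. Hence $R_n(\theta)=\E e^{i\theta S_n}$. If $N$ is independent of $B$ and of the walk, with $\Pp(N=n)=b_n$, then \eqref{eq:schoenberg} becomes
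\begin{equation}\label{eq:walk}
\psi(\theta)=\E\,e^{i\theta S_N}.
\end{equation}

We write $\delta_hf(\theta)=(f(\theta+h)-f(\theta-h))/(2h)$. By Taylor's formula with Peano remainder,
\begin{equation}\label{eq:peano}
\lim_{h\to0}\delta_h^jf(\theta)=f^{(j)}(\theta)\qquad\text{whenever $f^{(j)}(\theta)$ exists.}
\end{equation}

\begin{lem}\label{lem:moment}
If $\psi\in\Psi_d$ is $2k$ times differentiable at zero, then $\sum_nb_nn^{2k}<\infty$.
\end{lem}

\begin{proof}
We may assume that $k\ge1$. By \eqref{eq:walk},
\[
(-1)^k\delta_h^{2k}\psi(0)=\E\Big(\frac{\sin(hS_N)}{h}\Big)^{2k},
\]
so \eqref{eq:peano} and Fatou's lemma give $\E S_N^{2k}\le|\psi^{(2k)}(0)|<\infty$. Since $\E(S_n\mid B)=nU$, Jensen's inequality gives $\E S_n^{2k}\ge n^{2k}\,\E U^{2k}$. Therefore
\[
\E U^{2k}\sum_nb_nn^{2k}\le\sum_nb_n\,\E S_n^{2k}=\E S_N^{2k}<\infty,
\]
and $\E U^{2k}>0$.
\end{proof}

\section{Derivatives of the Gegenbauer polynomials}\label{sec:decay}

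\begin{lem}\label{lem:decay}
For each $j\ge0$ and each compact $K\subset(0,\pi)$, there is a constant $C$ such that
\[
|R_n^{(j)}(\theta)|\le Cn^{j-\lambda}\qquad\text{for all $n\ge1$ and $\theta\in K$.}
\]
\end{lem}

\begin{proof}
It suffices to consider $n>2j$. Applying the product rule $j$ times to $z^n=z\cdots z$ produces a sum of $n^j$ products, in each of which at least $n-j$ factors are undifferentiated. As $z$ and all its derivatives have modulus at most one, \eqref{eq:laplace} gives
\begin{equation}\label{eq:product}
|R_n^{(j)}(\theta)|\le n^j\,\E|z(\theta)|^{n-j}\le n^j,\qquad\theta\in\R.
\end{equation}
This settles the case $d=1$, so let $d\ge2$. Both the law of $B$ and
\[
|z(\theta)|^2=1-4B(1-B)\sin^2\theta
\]
are invariant under $B\mapsto1-B$. If $B\le1/2$, then $|z(\theta)|\le e^{-B\sin^2\theta}$, and on $(0,1/2]$ the density of $B$ is at most $2c_\lambda p^{\lambda-1}$. Thus, for $m\ge1$ and $\theta\in(0,\pi)$,
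\[
\E|z(\theta)|^m\le4c_\lambda\int_0^\infty e^{-mp\sin^2\theta}p^{\lambda-1}\dd p=\frac{4c_\lambda\Gamma(\lambda)}{(m\sin^2\theta)^{\lambda}}.
\]
Insert this in \eqref{eq:product} with $m=n-j>n/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\le j\le2k+[\lambda]$ and let $K\subset(0,\pi)$ be compact. By Lemmas \ref{lem:decay} and \ref{lem:moment},
\[
\sum_{n=1}^\infty b_n\sup_K|R_n^{(j)}|\le C\sum_{n=1}^\infty b_nn^{2k}<\infty.
\]
So the series \eqref{eq:schoenberg} and its termwise derivatives up to order $2k+[\lambda]$ converge locally uniformly on $(0,\pi)$. Hence $\psi\in C^{2k+[\lambda]}(0,\pi)$.
\end{proof}

\begin{bem}
For even $d$, the proof gives half a derivative more. Let $j=2k+[\lambda]=2k+\lambda-1/2$. For $n\ge1$ and $\theta,\eta$ in a compact subinterval of $(0,\pi)$, Lemma \ref{lem:decay} for the orders $j$ and $j+1$ yields
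\[
|R_n^{(j)}(\theta)-R_n^{(j)}(\eta)|\le Cn^{j-\lambda}\min\{1,n|\theta-\eta|\}\le Cn^{2k}|\theta-\eta|^{1/2}.
\]
Summing against $b_n$ shows that $\psi^{(j)}$ is locally H\"older continuous with exponent $1/2$ on $(0,\pi)$.
\end{bem}

We now recover optimality in all dimensions at once. Unlike the constructions of \citet{TZ2017} and \citet{Ge2026}, the argument gives no explicit example. It tests regularity on the individual functions $R_n$, in the spirit of \citet{Dumas2024}.

\begin{prop}\label{prop:optimal}
Let $d\ge1$, $k\ge0$ and $j=2k+[\lambda]+1$. Some $\psi\in\Psi_d$ is $2k$ times differentiable at zero but has no derivative of order $j$ at $\pi/2$.
\end{prop}

\begin{proof}
Suppose not. For a real sequence $a\in\ell^1$, put $f_a=\sum_na_n(n+1)^{-2k}R_n$. By \eqref{eq:product}, $f_a\in C^{2k}(\R)$. Splitting $a$ into its positive and negative parts exhibits $f_a$ as a linear combination of members of $\Psi_d$ that are $2k$ times differentiable at zero, so $f_a^{(j)}(\pi/2)$ exists.

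By \eqref{eq:peano}, the bounded linear functionals $a\mapsto\delta_{1/m}^jf_a(\pi/2)$ therefore converge pointwise on $\ell^1$ as $m\to\infty$. By the Banach--Steinhaus theorem their limit $a\mapsto f_a^{(j)}(\pi/2)$ is bounded. Evaluating it at the unit vectors gives $|R_n^{(j)}(\pi/2)|\le C(n+1)^{2k}$ for all $n$. Since $j-\lambda>2k$, this contradicts Lemma \ref{lem:lower} below.
\end{proof}

\section{Technical results}\label{sec:tech}

\begin{proof}[Proof of \eqref{eq:laplace}]
The case $d=1$ is immediate. For $d\ge2$, write $(\lambda)_l=\Gamma(\lambda+l)/\Gamma(\lambda)$. The right-hand side of \eqref{eq:gen} equals $(1-re^{i\theta})^{-\lambda}(1-re^{-i\theta})^{-\lambda}$, and the beta integral gives $\E[B^l(1-B)^{n-l}]=(\lambda)_l(\lambda)_{n-l}/(2\lambda)_n$. Multiplying the two binomial series, we find
\[
C_n^\lambda(\cos\theta)=\sum_{l=0}^n\frac{(\lambda)_l(\lambda)_{n-l}}{l!\,(n-l)!}\,e^{i(2l-n)\theta}=\frac{(2\lambda)_n}{n!}\,\E\,z(\theta)^n.
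\]
Divide by the value at $\theta=0$, where $z=1$.
\end{proof}

\begin{lem}\label{lem:lower}
There is a constant $c>0$ such that $|R_n^{(j)}(\pi/2)|\ge cn^{j-\lambda}$ whenever $j\ge0$, $n\ge2$ and $n-j$ is even.
\end{lem}

\begin{proof}
We have $z^{(m)}(\pi/2)=i^{m+1}U$ for even $m$ and $z^{(m)}(\pi/2)=i^{m+1}$ for odd $m$. At $\pi/2$, each of the $n^j$ products in the proof of Lemma \ref{lem:decay} thus equals $i^{n+j}U^{n-r}$, where $r$ counts the factors that were differentiated an odd number of times. Since $r\equiv j\equiv n\pmod2$ and $|U|\le1$, we have $U^{n-r}\ge|U|^n$. Consequently,
\[
|R_n^{(j)}(\pi/2)|\ge n^j\,\E|U|^n\ge n^j\Big(1-\frac1n\Big)^n\,\Pp\Big(B\le\frac1{2n}\Big)\ge cn^{j-\lambda},
\]
because $(1-1/n)^n\ge1/4$ and $t^{-\lambda}\,\Pp(B\le t)$ is bounded away from zero for $0<t\le1/2$.
\end{proof}

\end{document}
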